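\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lc}{\lfloor}
\newcommand{\rc}{\rfloor}
\newcommand{\AW}{\mathcal{A}}
\newcommand{\BW}{\mathcal{B}}
\newcommand{\CW}{\mathcal{C}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{Free averaging algebras, free products and Schr\"oder numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pei and Guo that the averaging words on a set, with their explicit product and operator, form a basis of the free averaging algebra over any commutative ring. We first encode an averaging word that is enclosed in a bracket by a list of words and a natural number. The recursive product then concatenates the lists and adds the numbers, so that the averaging words form a free product of semigroups and the operator is a bimodule map. Associativity, the averaging identities and the universal property follow directly. The same encoding recovers the enumeration of averaging words by large Schr\"oder numbers.
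\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a commutative ring $\bfk$ with identity. The subject of this paper is the identity
\begin{equation}\label{eq:av}
Q(r)Q(r')=Q(rQ(r'))=Q(Q(r)r') \quad\text{for all } r,r'\in R,
\end{equation}
imposed on a linear operator $Q$ on an associative $\bfk$-algebra $R$. Its solutions, the averaging operators, go back to the work of O.~Reynolds~\cite{Re} on turbulence in 1895. They were long studied by analytic means. In 1954, S.-T.~C. Moy~\cite{Moy} related them to conditional expectations, and in the 1960s J.~B. Miller~\cite{Mil} investigated them on Banach algebras.

The algebraic theory is more recent. In 2000, M.~Aguiar~\cite{Ag} obtained diassociative algebras from averaging operators, and W.~Cao~\cite{Cao} realized the free commutative averaging algebra on an algebra $A$ as the tensor product of $A$ with its symmetric algebra. The noncommutative case was settled in 2014 by J.~Pei and L.~Guo~\cite{PG}. They singled out a set $\AW$ of bracketed words, gave formulas for a product and an operator on $\bfk\AW$, and proved that the result is the free averaging algebra. Their proof builds $\AW$ from three direct systems, and then verifies the axioms and the universal property by inductions on depth and breadth, with cases according to how each word begins and ends.

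Later, X.~Gao and T.~Zhang~\cite{GZ} found a basis of the free unitary averaging algebra over a domain by proving the confluence of a rewriting system and applying the Composition-Diamond Lemma. Z.~Qi, Y.~Qin, K.~Wang and G.~Zhou~\cite{QQWZ} applied Gr\"obner-Shirshov bases to free averaging algebras over algebras. Free objects have also been constructed for averaging operators of nonzero weight by A.~Das and R.~Mandal~\cite{DM}, and for averaging groups by H.~Zhang and X.~Gao~\cite{ZG}.

Our aim is to prove the theorem of Pei and Guo, with their basis and their operations, without the case-by-case verification and without rewriting theory. Call an averaging word a core if it begins and ends with a generator. We observe that an averaging word enclosed in a bracket has a unique expression
$$
\lc c_1\lc c_2\cdots\lc c_n\rc\cdots\rc\rc^{(i+1)}
$$
with cores $c_1,\dots,c_n$ and $i\geq0$, and that the product of two such words concatenates the lists of cores and adds the integers $i$. Associativity is thus inherited from concatenation and addition. The operator is treated by a device familiar from operator-valued free probability~\cite{Vo,Sp}: a $B$-bimodule map from the polynomials with noncommuting coefficients in $B$ to $B$ is specified by its values on $B$ and on the monomials $xb_1x\cdots b_nx$. The definitions and the theorems below are those of~\cite{PG}. What we contribute is the encoding by cores and the proofs based on it. These use no result of the papers cited above.

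In Section~\ref{sec:free}, we recall the construction of Pei and Guo, express its two operations through the encoding, and prove their theorem (Theorem~\ref{thm:free}). In Section~\ref{sec:enum}, we read off from the encoding their generating functions and the connection with large Schr\"oder numbers.

\section{Averaging algebras and their free objects}\label{sec:free}

\noindent{\bf Convention.} Algebras are associative and need not have an identity. We write $\NN=\{0,1,2,\dots\}$, and $S(Y)$ for the free semigroup on a set $Y$.

\smallskip
We begin by restating the averaging identity. We then describe the basis, the product and the operator of the free averaging algebra, and finally prove that it is free.

\subsection{Definitions and the bimodule property}

\begin{defn}
An {\bf averaging algebra} is a pair $(R,Q)$ consisting of a $\bfk$-algebra and a linear operator on it that satisfies Eq.~\eqref{eq:av}. A {\bf homomorphism} of averaging algebras is an algebra homomorphism that commutes with the operators.
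\end{defn}

Eq.~\eqref{eq:av} shows that $Q(R)$ is closed under multiplication. It can be restated in the classical form
\begin{equation}\label{eq:bimod}
Q(\beta r)=\beta Q(r),\qquad Q(r\beta)=Q(r)\beta \qquad\text{for all } r\in R,\ \beta\in Q(R).
\end{equation}
Applying Eq.~\eqref{eq:bimod} repeatedly, we get
\begin{equation}\label{eq:power}
Q^i(\beta)\,Q^j(\beta')=Q^{i}\big(\beta\, Q^j(\beta')\big)=Q^{i+j}(\beta\beta')
\qquad\text{for all } \beta,\beta'\in Q(R),\ i,j\in\NN.
\end{equation}

\subsection{The construction of Pei and Guo}

\subsubsection{The basis and its encoding}
Let $X$ be a nonempty set, whose elements we call {\bf letters}. The set $\frakS$ of {\bf bracketed words}~\cite{Guo} consists of the expressions obtained from letters by finitely many concatenations $(u,v)\mapsto uv$ and bracketings $u\mapsto\lc u\rc$. Thus $\frakS=S(X\sqcup\lc\frakS\rc)$: every word is uniquely a nonempty product of {\bf factors} from $X\sqcup\lc\frakS\rc$. The {\bf subwords} of $w$ are the products of consecutive factors of $w$, together with the subwords of $u$ for each factor $\lc u\rc$ of $w$. We write $\lc u\rc^{(s)}$ for $u$ enclosed in $s$ pairs of brackets, and $\one$ for the empty word, which is not in $\frakS$.

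\begin{defn}[\cite{PG}]\label{de:aw}
The set $\AW$ of {\bf averaging words} consists of the elements of $\frakS$ having no subword
$$
\lc u\rc\lc v\rc,\qquad \lc\lc u\rc v\rc\qquad\text{or}\qquad \lc u\lc v\rc^{(2)}\rc\qquad (u,v\in\frakS).
$$
\end{defn}

A {\bf core} is an averaging word whose first and last factors are letters; a single letter is a core. Let $\CW$ be the set of cores, and put
$$
\BW:=\AW\cap\lc\frakS\rc,\qquad \BW^1:=\BW\sqcup\{\one\},\qquad
\AW^+:=\{p\in\frakS\setminus\lc\frakS\rc \mid \lc p\rc\in\AW\}.
$$

By Definition~\ref{de:aw}, a word is in $\AW$ precisely when its factors lie in $X\sqcup\BW$ and no two consecutive factors lie in $\BW$. So the elements of $\AW\sqcup\{\one\}$ are exactly the words
\begin{equation}\label{eq:alt}
b_0x_1b_1\cdots x_mb_m\qquad (m\geq0,\ x_k\in X,\ b_k\in\BW^1),
\end{equation}
and this expression is unique. We call $b_0$ and $b_m$ the {\bf first} and {\bf last coefficients} of the word. Separating $m=0$ from $m\geq1$, we see that
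\begin{equation}\label{eq:acb}
\text{an averaging word is either in $\BW$, or is uniquely $acb$ with $a,b\in\BW^1$, $c\in\CW$.}
\end{equation}

We regard an element $\gamma=(c_1,\dots,c_n)$ of $S(\CW)$ as a list, and write $\gamma\delta$ for the concatenation of two lists. Define
$$
\nu(\gamma):=c_1\lc c_2\cdots\lc c_n\rc\cdots\rc,\qquad
\langle\gamma;i\rangle:=\lc\nu(\gamma)\rc^{(i+1)}\quad (i\in\NN).
$$
In other words, $\nu(c)=c$ and $\nu(c,\gamma)=c\lc\nu(\gamma)\rc$.

\begin{lemma}\label{lem:code}
The maps $\nu:S(\CW)\to\AW^+$ and $\langle\ ;\ \rangle:S(\CW)\times\NN\to\BW$ are bijections.
\end{lemma}

\begin{proof}
By Definition~\ref{de:aw}, $\lc w\rc$ is in $\AW$ if and only if $w$ is in $\AW$ and has neither of the forms $\lc u\rc v$ and $u\lc v\rc^{(2)}$. Every $w\in\BW$ meets this condition. Hence, by removing outer brackets, we find that the elements of $\BW$ are exactly the words $\lc p\rc^{(s)}$ with $p\in\AW^+$ and $s\geq1$, where $p$ and $s$ are unique.

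A word $w=acb$ as in~\eqref{eq:acb} meets the condition if and only if $a=\one$ and $b\in\{\one\}\sqcup\lc\AW^+\rc$. Therefore
\begin{equation}\label{eq:plus}
\AW^+=\CW\ \sqcup\ \CW\lc\AW^+\rc,
\end{equation}
with unique factorization in the second set. Each use of this equation removes a pair of brackets or ends at a core, so iterating it shows that $\nu$ is bijective. Both claims follow.
\end{proof}

In~\cite{PG}, the set $\AW^+$ is introduced by a recursion on depth whose limit is Eq.~\eqref{eq:plus}, and $\AW^+\sqcup\BW$ is denoted by $\widetilde{\AW}^+$.

\subsubsection{The product}
Pei and Guo define $u\diamond v\in\frakS$ for $u,v\in\AW$ as follows. If the last factor of $u$ or the first factor of $v$ is a letter, then $u\diamond v:=uv$. Otherwise $u=u_0\lc p\rc^{(s)}$ and $v=\lc q\rc^{(t)}v_0$, with $p,q\in\AW^+$, $s,t\geq1$ and possibly empty $u_0,v_0$, and
\begin{equation}\label{eq:prod}
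u\diamond v:=u_0\,\lc p\diamond\lc q\rc\rc^{(s+t-1)}\,v_0.
\end{equation}
The recursion ends because $p$ has fewer brackets than $u$. We let $\one$ act as an identity for $\diamond$.

\begin{lemma}\label{lem:prod}
For $\gamma,\delta\in S(\CW)$ and $i,j\in\NN$, we have
\begin{equation}\label{eq:key}
\langle\gamma;i\rangle\diamond\langle\delta;j\rangle=\langle\gamma\delta;i+j\rangle.
\end{equation}
In particular, $(\BW,\diamond)$ is a semigroup isomorphic to $S(\CW)\times\NN$, and $(\BW^1,\diamond)$ is a monoid.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:prod}, the left side is $\lc\nu(\gamma)\diamond\lc\nu(\delta)\rc\rc^{(i+j+1)}$. So it suffices to show that $\nu(\gamma)\diamond\lc\nu(\delta)\rc=\nu(\gamma\delta)$. If $\gamma=(c)$, both sides are $c\lc\nu(\delta)\rc$, since $c$ ends with a letter. If $\gamma=(c,\gamma')$, then Eq.~\eqref{eq:prod} and induction on the length of the list give
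$$
c\lc\nu(\gamma')\rc\diamond\lc\nu(\delta)\rc
=c\lc\nu(\gamma')\diamond\lc\nu(\delta)\rc\rc
=c\lc\nu(\gamma'\delta)\rc=\nu(\gamma\delta).\qedhere
$$
\end{proof}

For example, $\lc x\lc y\rc\rc^{(2)}\diamond\lc z\rc^{(3)}=\langle x,y;1\rangle\diamond\langle z;2\rangle=\langle x,y,z;3\rangle=\lc x\lc y\lc z\rc\rc\rc^{(4)}$.

In general, let $a$ be the last coefficient of $u=u_0a$ and let $b$ be the first coefficient of $v=bv_0$. The definition of $\diamond$ says that
\begin{equation}\label{eq:junction}
u\diamond v=u_0\,(a\diamond b)\,v_0.
\end{equation}
By Lemma~\ref{lem:prod}, this word has the form~\eqref{eq:alt}. So $\AW$ is closed under $\diamond$, and we extend $\diamond$ bilinearly to the free $\bfk$-module $\bfk\AW$.

\subsubsection{The operator}
With $c\in\CW$, $p,q\in\AW^+$ and $s,t\geq1$, the operator of Pei and Guo is given on $w\in\AW$ by
\begin{equation}\label{eq:op}
P_X(w):=\begin{cases}
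\lc w\rc, & w\in\AW^+\sqcup\BW,\\
\lc c\lc q\rc\rc^{(t)}, & w=c\lc q\rc^{(t)},\ t\geq2,\\
\lc p\diamond\lc c\rc\rc^{(s)}, & w=\lc p\rc^{(s)}c,\\
\lc p\diamond\lc c\lc q\rc\rc\rc^{(s+t-1)}, & w=\lc p\rc^{(s)}c\lc q\rc^{(t)}.
\end{cases}
\end{equation}
By~\eqref{eq:acb} and~\eqref{eq:plus}, exactly one line applies to each $w$.

\begin{lemma}\label{lem:op}
For $\gamma\in S(\CW)$, $i\in\NN$, $a,b\in\BW^1$ and $c\in\CW$, we have
\begin{equation}\label{eq:op2}
P_X(\langle\gamma;i\rangle)=\langle\gamma;i+1\rangle,\qquad
P_X(acb)=a\diamond\lc c\rc\diamond b.
\end{equation}
In particular, $P_X(\AW)\subseteq\BW$.
\end{lemma}

\begin{proof}
The first formula is part of the first line of Eq.~\eqref{eq:op}. For the second, note that $c\in\AW^+$ and $\lc c\rc\in\BW$. The word $\lc c\rc\diamond b$ equals $\lc c\rc$ when $b=\one$, and equals $\lc c\lc q\rc\rc^{(t)}$ when $b=\lc q\rc^{(t)}$. These are the values of $P_X(cb)$ in the first two lines. Multiplying them on the left by $a=\lc p\rc^{(s)}$ according to Eq.~\eqref{eq:prod} gives the last two lines.
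\end{proof}

Extend $P_X$ linearly to $\bfk\AW$, and let $j_X:X\to\bfk\AW$ be the inclusion.

\begin{theorem}[{Pei and Guo~\cite[Theorem~2.12]{PG}}]\label{thm:free}
For every nonempty set $X$, the following hold.
\begin{enumerate}
\item\label{it:a} The product $\diamond$ on $\bfk\AW$ is associative.
\item\label{it:b} The operator $P_X$ makes $(\bfk\AW,\diamond)$ an averaging algebra.
\item\label{it:c} This averaging algebra is free on $X$: given an averaging algebra $(R,Q)$ and a map $f:X\to R$, exactly one homomorphism of averaging algebras $\bar f:\bfk\AW\to R$ satisfies $\bar f\circ j_X=f$.
\end{enumerate}
\end{theorem}

\subsection{The proof of Theorem~\ref{thm:free}}
By linearity, it is enough to check each identity on words.

\smallskip\noindent
(\ref{it:a}) Let $u,v,w\in\AW$. Write $u=u_0a$ and $w=bw_0$, where $a$ is the last coefficient of $u$ and $b$ is the first coefficient of $w$. By Eq.~\eqref{eq:junction} and the associativity of $\BW^1$, both $(u\diamond v)\diamond w$ and $u\diamond(v\diamond w)$ are equal to
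$$
u_0\,(a\diamond v\diamond b)\,w_0\quad\text{if } v\in\BW,\qquad\quad
u_0\,(a\diamond a')\,c\,(b'\diamond b)\,w_0\quad\text{if } v=a'cb' \text{ as in~\eqref{eq:acb}}.
$$

\smallskip\noindent
(\ref{it:b}) Since $P_X(\AW)\subseteq\BW$, it suffices to show that
$$
P_X(d\diamond w)=d\diamond P_X(w),\qquad P_X(w\diamond d)=P_X(w)\diamond d
\qquad\text{for all } d\in\BW,\ w\in\AW.
$$
For $w\in\BW$ this is clear from Eqs.~\eqref{eq:key} and~\eqref{eq:op2}, as $P_X$ only adds $1$ to the coordinate in $\NN$. For $w=acb$, we have $d\diamond w=(d\diamond a)cb$ and $w\diamond d=ac(b\diamond d)$. So by Eq.~\eqref{eq:op2},
\begin{align*}
P_X(d\diamond w)&=d\diamond a\diamond\lc c\rc\diamond b=d\diamond P_X(w),\\
P_X(w\diamond d)&=a\diamond\lc c\rc\diamond b\diamond d=P_X(w)\diamond d.
\end{align*}

\smallskip\noindent
(\ref{it:c}) An averaging word is the $\diamond$-product of its factors. A factor $\lc w\rc\in\BW$ has $w\in\AW^+\sqcup\BW$, and so equals $P_X(w)$. Hence $X$ generates $\AW$ under $\diamond$ and $P_X$, and there is at most one $\bar f$.

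For existence, let $e:\frakS\to R$ be the evaluation of bracketed words:
$$
e(x)=f(x),\qquad e(uv)=e(u)e(v),\qquad e(\lc u\rc)=Q(e(u)).
$$
A factor $e(\one)$ in a product is to be omitted. Let $\bar f$ be the linear extension of $e|_{\AW}$. For $\gamma=(c_1,\dots,c_n)$, put
$$
\beta_\gamma:=Q(e(c_1))\cdots Q(e(c_n))\in Q(R).
$$
Applying $Q(r\beta)=Q(r)\beta$ from the innermost bracket outwards gives $e(\lc\nu(\gamma)\rc)=\beta_\gamma$, and so $e(\langle\gamma;i\rangle)=Q^i(\beta_\gamma)$. Since $\beta_{\gamma\delta}=\beta_\gamma\beta_\delta$, Eqs.~\eqref{eq:key} and~\eqref{eq:power} show that $e(a\diamond b)=e(a)e(b)$ for $a,b\in\BW$. By Eq.~\eqref{eq:junction}, we then have $e(u\diamond v)=e(u)e(v)$ for all $u,v\in\AW$.

Finally, $e(P_X(w))=e(\lc w\rc)=Q(e(w))$ for $w\in\BW$. For $w=acb$, we use $e(\BW)\subseteq Q(R)$ and Eqs.~\eqref{eq:op2} and~\eqref{eq:bimod} to obtain
$$
e(P_X(w))=e(a)\,Q(e(c))\,e(b)=Q\big(e(a)e(c)e(b)\big)=Q(e(w)).
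$$
Thus $\bar f$ is a homomorphism of averaging algebras extending $f$, and Theorem~\ref{thm:free} is proved. \qed

\begin{remark}
Eqs.~\eqref{eq:alt} and~\eqref{eq:junction} are the usual normal form and multiplication in a free product of semigroups. So the proof also determines the underlying algebra: $\bfk\AW$ is the semigroup algebra of the free product
$$
(\AW,\diamond)\cong S(X)\ast\big(S(\CW)\times\NN\big).
$$
By Eq.~\eqref{eq:op}, the image of $P_X$ is the algebra $\bfk\BW$ of the second factor.
\end{remark}

\section{Enumeration of averaging words and large Schr\"oder numbers}\label{sec:enum}

In this section, we apply Lemma~\ref{lem:code} to the counting problem of~\cite[Section~3]{PG}, which corresponds to one idempotent generator and an idempotent operator. Let $X=\{x\}$, and let $\frakA_1$ consist of $\one$ and the averaging words with no subword $xx$ or $\lc u\rc^{(2)}$. Give a word with $n$ pairs of brackets and $m$ letters the weight $z^nt^m$. Let $\frakA(z,t)$ and $I(z,t)$ be the generating functions of $\frakA_1$ and $\frakA_1\cap\BW$. Recall that the large Schr\"oder numbers $s_n$ are given by
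$$
\sum_{n\geq0}s_nz^n=\frac{1-z-\sqrt{1-6z+z^2}}{2z}.
$$

\begin{prop}[\cite{PG}]
We have
$$
I(z,t)=\frac{1-zt-\sqrt{(1-zt)^2-4zt^2}}{2t},\qquad
\frakA(z,t)=\frac{1+t}{zt}\,I(z,t).
$$
Consequently, for $n\geq0$, the set $\frakA_1$ has $2s_n$ elements with $n$ pairs of brackets, and $\frakA_1\cap\BW$ has $s_n$ elements with $n+1$ pairs of brackets.
\end{prop}

\begin{proof}
Let $K$ be the generating function of $\frakA_1\cap\CW$. The cores in $\frakA_1$ are the words $xb_1x\cdots b_kx$ with $k\geq0$ and $b_1,\dots,b_k\in\frakA_1\cap\BW$. The word $\langle\gamma;i\rangle$ is in $\frakA_1$ if and only if $i=0$ and all entries of $\gamma$ are in $\frakA_1$. Together with~\eqref{eq:acb}, this gives
$$
K=\frac{t}{1-tI},\qquad I=\frac{zK}{1-zK},\qquad \frakA=1+I+(1+I)^2K.
$$
The first two equations yield $tI^2-(1-zt)I+zt=0$, and $I$ is the root that vanishes at $z=0$. The second equation also gives $(1+I)zK=I$. Hence
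$$
zt\,\frakA=t(1+I)(z+I)=(tI^2+ztI+zt)+tI=(1+t)I.
$$
The last statement follows by setting $t=1$.
\end{proof}

\end{document}
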